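\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{exs}{Examples}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Spec}{Spec}

\title[Strong approximation with finite stabilizers]{Strong approximation on homogeneous spaces with finite stabilizers in positive characteristic}
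\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11E72; Secondary: 12F12, 14G12, 14M17, 20G30}

\begin{document}

\begin{abstract}
Let $k$ be a global field of characteristic $p$, and let $H$ be a finite group whose composition factors are of order $p$ or of Lie type in characteristic $p$. We prove that $\SL_{N,k}/H$ satisfies strong approximation off any place, with one further place to be removed for each chief factor of a certain type A. In characteristic $2$ we prove strong approximation off any place for all symmetric groups and all Weyl groups. For these groups, every Grunwald problem therefore has a solution without auxiliary ramification. We also show that $\PSL_2(\F_q)$, with $q\geq5$ odd and $\F_q\subset k$, does require two places.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a global field, $H$ a finite group and $\Sigma$ a finite set of places. The Grunwald problem asks which elements of $\prod_{v\in\Sigma}H^1(k_v,H)$ come from $H^1(k,H)$. To construct fields with prescribed ramification one needs more: the global class must be unramified outside $\Sigma$ and a finite set $S$ fixed in advance. One is thus led to the map
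\begin{equation}\label{loc}
H^1(\cO_{k,S\cup\Sigma},H)\longrightarrow\prod_{v\in\Sigma}H^1(k_v,H).
\end{equation}
Its surjectivity for all $\Sigma$ disjoint from $S$ amounts to strong approximation off $S$ for the homogeneous space $\SL_{N,k}/H$.

Over number fields, the Grunwald problem for solvable groups is governed by the Brauer--Manin obstruction, by work of Harpaz and Wittenberg \cite{HW} and Demeio \cite{Dem26}. The integral problem behaves differently. If $H\neq1$, the Hermite--Minkowski theorem prevents \eqref{loc} from being surjective for all $\Sigma$. Demarche \cite{D} showed that, for non-commutative groups of prime power order over fields with enough roots of unity, even the Brauer group does not account for this failure; one needs the \'etale Brauer--Manin obstruction \cite{Dem22}.

This note treats global fields of characteristic $p$, where wild ramification at $S$ removes the Hermite--Minkowski constraint. We prove that \eqref{loc} is \emph{surjective}, for all $\Sigma$ and over every finite field of constants, in the following cases (Theorem \ref{theo AF}).
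\begin{itemize}
\item All composition factors of $H$ are of order $p$ or of Lie type in characteristic $p$. Any non-empty $S$ will do, except that one further place is needed for each chief factor built from $\PSL_n(\F_q)$ with $(n,q-1)>1$ or from $\PSU_n(\F_q)$ with $(n,q+1)>1$.
\item We have $p=2$, the group $H$ is a symmetric group or any Weyl group, and $S$ is non-empty.
\end{itemize}
The local conditions are arbitrary and may be wildly ramified. More generally, we solve every finite embedding problem, split or not, whose kernel is built from such groups (Theorem \ref{theo EP}). We deduce the integral Hasse principle for all models of $\SL_{N,k}/H$ (Theorem \ref{theo PH}) and a freeness theorem for the arithmetic fundamental group of an affine curve (Corollary \ref{cor free}). The condition on $S$ in type A cannot be dropped (Theorem \ref{theo ex}).

Two cases were known. For $p$-groups the result is Artin--Schreier theory; see \cite{Ka,Hb}. For the group of rational points of a simply connected group it follows at once from the Lang isogeny, whose use for constructing \'etale covers goes back to Nori \cite{No}; see also \cite{Gi}. Our treatment of groups of Lie type develops this idea. The main point is to extend the Lang isogeny to all outer forms of a simple group, which gives access to arbitrary extensions. Realizations of symmetric groups ramified at one place, without local conditions, are given in \cite{BEF}, which also discusses Abhyankar's arithmetic conjecture for the affine line. Our argument for symmetric groups uses the classical \'etale maps $x\mapsto x+R(x^p)$ (see \cite{Ke}). In characteristic $2$, every separable polynomial defines a fibre of such a map.

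These results fall short of the central problem. They say nothing about non-solvable groups over number fields. In characteristic $p$, strong approximation forces $H$ to be generated by its Sylow $p$-subgroups (Proposition \ref{prop nec}), and we do not know whether this condition suffices when $S$ is large enough.

\subsection*{Some notation}
From now on $k$ is a global field of characteristic $p>0$, with separable closure $k^s$ and absolute Galois group $\Gamma_k$. For each place $v$ we fix a decomposition group $\Gamma_v$, and we write $k_v$ for the completion and $\cO_v$ for its ring of integers. The letter $S$ denotes a finite \emph{non-empty} set of places, $\cO_{k,S}$ the ring of $S$-integers and $\A_k^S$ the ring of ad\`eles off $S$. Cohomology of group schemes is flat cohomology.

We write $\Br'(X)$ for the prime-to-$p$ torsion of $\Br(X)$. We leave out the $p$-part because, on any affine variety, Artin--Schreier torsors already cut out $X(k)$ inside $X(\A_k)$ \cite{HV}. This gives no information on the density of $X(k)$ in $X(\A_k^S)$.

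A \emph{simple group of Lie type} is a non-abelian simple group $T=\bG^\sigma/Z(\bG^\sigma)$, where $\bG$ is a simply connected almost simple group in characteristic $p$ and $\sigma$ is a Steinberg endomorphism. The Suzuki and Ree groups are included. We call $T$ \emph{critical} if $\bG$ is of type A and $Z(\bG^\sigma)\neq1$. These are the two families singled out above.

We use four theorems on a semisimple group $G$ over a global field $L$ of characteristic $p$, with simply connected covering $\widetilde G\to G$ of kernel $\mu$.
\begin{itemize}
\item[(F1)] The sets $H^1(L,\widetilde G)$ and $H^1(L_w,\widetilde G)$ are trivial \cite{Ha,BT}. By twisting, the coboundary $\delta:H^1(L_w,G)\to H^2(L_w,\mu)$ is injective.
\item[(F2)] The coboundary $\delta:H^1(L,G)\to H^2(L,\mu)$ is surjective \cite{Th}.
\item[(F3)] An absolutely almost simple $L_w$-group which is not of type A is isotropic \cite{BT}.
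\item[(F4)] If all $L_w$-simple factors of $\widetilde G$ are isotropic for some $w\in S$, then $\widetilde G(L)$ is dense in $\widetilde G(\A_L^S)$ \cite{Pr}.
\end{itemize}

\section{Three basic embedding problems}

An \emph{embedding problem} consists of a surjection $E\to Q$ of finite groups, with kernel $H$, and a continuous homomorphism $\varphi:\Gamma_k\to Q$, not necessarily surjective. A \emph{solution} is a continuous homomorphism $\Gamma_k\to E$ lifting $\varphi$. A \emph{local solution} at $v$ is such a lift of $\varphi|_{\Gamma_v}$. Two solutions are \emph{equivalent} if they are conjugate under $H$. We study the following property.

\begin{quote}
$(\mathrm P_S)$ Let $\Sigma$ be a finite set of places, disjoint from $S$, such that $\varphi$ is unramified outside $S\cup\Sigma$. Let $\psi_v$ be a local solution at each $v\in\Sigma$. Then there is a solution $\psi$, unramified outside $S\cup\Sigma$, such that $\psi|_{\Gamma_v}$ is equivalent to $\psi_v$ for all $v\in\Sigma$.
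\end{quote}

No local solubility is assumed at the places of $S$. In this section we establish $(\mathrm P_S)$ for three kinds of kernel. The first case is well known.

\begin{prop}\label{prop p}
If $H$ is an elementary abelian $p$-group, then $(\mathrm P_S)$ holds.
\end{prop}

\begin{proof}
Put $U=\Spec\cO_{k,S\cup\Sigma}$, and view $H$ as a locally constant sheaf on $U$ through $\varphi$. Consider the Artin--Schreier sequence
$$0\to H\to H\otimes_{\F_p}\cO_U\xrightarrow{\ \wp\ }H\otimes_{\F_p}\cO_U\to0 .$$
Since $U$ is affine, it gives $H^2(U,H)=0$, and hence $H^2(\pi_1(U),H)=0$. So there is a solution unramified on $U$. It remains to show that $H^1(U,H)\to\prod_{v\in\Sigma}H^1(k_v,H)$ is onto.

Let $V=H^0(U,H\otimes\cO_U)$ and $V_v=V\otimes_{\cO(U)}k_v$. The map in question is $V/\wp V\to\prod_{v\in\Sigma}V_v/\wp V_v$. The subgroup $\wp V_v$ is open because $\wp$ is \'etale. The projective module $V$ is dense in $\prod_{v\in\Sigma}V_v$ because $S\neq\emptyset$. This proves the surjectivity.
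\end{proof}

The two other cases rest on a form of Shapiro's lemma. Let $R$ be a directly indecomposable finite group with trivial centre. If $\kappa$ is an $\Out(R)$-torsor, a \emph{lift} of $\kappa$ is an $\Aut(R)$-torsor $P$ together with an isomorphism $P/R\cong\kappa$.

\begin{lem}\label{lem Shapiro}
An embedding problem with kernel $R^m$ determines an \'etale $k$-algebra $L$ of degree $m$ and an $\Out(R)$-torsor $\kappa$ over $L$. Equivalence classes of solutions correspond to isomorphism classes of lifts of $\kappa$, compatibly with completion. If $\varphi$ is unramified at $v$, then so are $L$ and $\kappa$, and a solution is unramified at $v$ if and only if the corresponding lift is unramified above $v$.
\end{lem}

\begin{proof}
By Remak's theorem, automorphisms of $H=R^m$ permute the factors. Thus $\Aut(H)=\Aut(R)\wr\Sym_m$ and $\Out(H)=\Out(R)\wr\Sym_m$. Since $H$ has trivial centre, $E=\Aut(H)\times_{\Out(H)}Q$. Solutions are therefore the lifts to $\Aut(H)$ of the composite $\Gamma_k\to Q\to\Out(H)$. Finally, for a finite group $B$ and over any base, a torsor under $B\wr\Sym_m$ is the same as an \'etale cover of degree $m$ together with a $B$-torsor over that cover.
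\end{proof}

\begin{prop}\label{prop Sn}
Suppose that $p=2$ and $H=\Sym_n^m$ with $n\geq3$. If $n=6$, suppose also that the stabilizer in $E$ of each factor acts on it by inner automorphisms. Then $(\mathrm P_S)$ holds.
\end{prop}

\begin{proof}
The torsor $\kappa$ of Lemma \ref{lem Shapiro} is trivial, so its lifts are \'etale algebras of degree $n$. We replace $k$ by each field factor of $L$ in turn, and $S$ and $\Sigma$ by the sets of places above them. It then suffices to prove the following statement for all $n\geq1$.

\smallskip
\emph{Given \'etale $k_v$-algebras $B_v$ of degree $n$ for $v\in\Sigma$, there is an \'etale $k$-algebra $B$ of degree $n$, unramified outside $S\cup\Sigma$, with $B\otimes k_v\cong B_v$ for all $v\in\Sigma$.}
\smallskip

We argue by induction on $n$, and may assume that $n\geq2$ and $\Sigma\neq\emptyset$. In characteristic $2$ the second derivative of every polynomial vanishes. Hence, for a monic polynomial $f$ and a scalar $s$,
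\begin{equation}\label{flow}
(f+sf')'=f'.
\end{equation}
In particular $f+sf'$ is separable if and only if $f$ is.

For $v\in\Sigma$, write $B_v=k_v[x]/(f_v)$ with $f_v$ monic. After a translation, $f_v'(0)\neq0$. Put
$$s_v=f_v(0)/f_v'(0),\qquad g_v=f_v+s_vf_v' .$$
Then $g_v$ is separable and vanishes at $0$, say $g_v=xh_v$. By \eqref{flow} we have $f_v=g_v+s_vg_v'$.

By induction there is an \'etale algebra $B'$ of degree $n-1$, unramified outside $S\cup\Sigma$, with $B'\otimes k_v\cong k_v[x]/(h_v)$ for $v\in\Sigma$. Choose $\theta\in B'$ very close to the class of $x$ at each $v\in\Sigma$. Let $h$ be its characteristic polynomial and put $g=xh$. Then $g$ is very close to $g_v$ for $v\in\Sigma$. In particular $g$ is separable, and $k[x]/(g)\cong k\times B'$.

Let $\Sigma'$ be the finite set of places outside $S\cup\Sigma$ at which $g$ is not integral or has inseparable reduction. By strong approximation for the additive group, choose $s\in k$ very close to $s_v$ for $v\in\Sigma$, very close to $0$ for $v\in\Sigma'$, and integral at all other places outside $S$. Put
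$$f=g+sg',\qquad B=k[x]/(f).$$
For $v\in\Sigma$, the polynomial $f$ is close to $f_v$, so $B\otimes k_v\cong B_v$ by Krasner's lemma. For $v\in\Sigma'$, it is close to $g$, so $B\otimes k_v\cong(k\times B')\otimes k_v$, which is unramified. At the remaining places outside $S$, it is integral and has separable reduction by \eqref{flow}. So $B$ has the required properties.
\end{proof}

We now turn to groups of Lie type. The next lemma realizes all their automorphisms, including field automorphisms and exceptional graph automorphisms, as algebraic automorphisms of a single group.

\begin{lem}\label{lem model}
Let $T=\bG^\sigma/Z(\bG^\sigma)$ be a simple group of Lie type, and let $A=\Aut(T)$. There are an $\F_p$-form $\bH$ of a power of $\bG$, an $\F_p$-endomorphism $F$ of $\bH$, and an action of $A$ on $\bH$ by $\F_p$-automorphisms commuting with $F$, with the following properties.
\begin{enumerate}
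\item The group $\bH^F$ is the constant group $\bG^\sigma$. Its centre $Z$ is central in $\bH$ and has order prime to $p$, and $A$ acts on $\bH^F/Z=T$ in the tautological way. The subgroup $T\subset A$ acts on $\bH$ by conjugation.
\item The map $h\mapsto hF(h)^{-1}$ induces an isomorphism $\bH/\bH^F\cong\bH$.
\item If $Z=1$, then $A=T\rtimes\Phi$, where $\Phi$ preserves a pinning of $\bH$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\bG$ split and pinned over $\F_p$. In types $B_2$ and $F_4$ with $p=2$, and in type $G_2$ with $p=3$, let $\phi$ be the special isogeny and put $e=2$. Otherwise let $\phi$ be the Frobenius endomorphism and put $e=1$. In all cases $\phi^e$ is the Frobenius endomorphism.

We may assume that $\sigma=\gamma\phi^d$, where $\gamma$ is a pinned automorphism. Let $D$ be the centralizer of $\gamma$ in the group of pinned automorphisms. Steinberg's theorem \cite[Theorem 2.5.1]{GLS} states that
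$$A=(\bG^{\ad})^\sigma\rtimes\bigl((\langle\phi\rangle\times D)/\langle\sigma\rangle\bigr),$$
where $\langle\phi\rangle$ is infinite cyclic. Moreover $Z(\bG^\sigma)=Z(\bG)^\sigma$, and the order of this group is the index of $T$ in $(\bG^{\ad})^\sigma$ \cite[\S\S2.2, 2.5]{GLS}.

On $\bG^d$, let $\phi$ and $D$ act diagonally, and put
$$\tau(g_0,\dots,g_{d-1})=(\gamma g_{d-1},g_0,\dots,g_{d-2}),\qquad F=\tau\phi .$$
The first projection identifies the fixed points of $F$ with $\bG^\sigma$, and likewise for the adjoint groups. On these fixed points, $\tau$ acts as $\phi^{-1}$. The group $\Phi$ generated by $\tau$ and $D$ commutes with $F$, preserves the pinning, and has order $d\,|D|$ because $\tau^d=\gamma$. Hence $A\cong((\bG^{\ad})^d)^F\rtimes\Phi$, and this group acts on $\bG^d$ and commutes with $F$.

Let $\bH$ be the $\F_p$-form of $\bG^d$ whose Frobenius endomorphism is $F^e=\tau^e\phi^e$. The endomorphism $F$, the points of $\bH^F$ and the elements of $A$ are defined over $\F_p$. This gives (1) and (3). Since $dF$ is nilpotent, the Lang map is \'etale, and (2) follows from the Lang--Steinberg theorem.
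\end{proof}

\begin{prop}\label{prop Lie}
Suppose that $H=T^m$, where $T$ is a simple group of Lie type. If $T$ is critical, suppose also that $S$ contains two distinct places $v_0,v_1$ with $\varphi(\Gamma_{v_1})=1$. Then $(\mathrm P_S)$ holds.
\end{prop}

\begin{proof}
Put $O=\Out(T)$. By Lemma \ref{lem Shapiro}, after replacing $k$ by each field factor of $L$, we are reduced to the following situation. We are given an $O$-torsor $\kappa$ over $k$, unramified outside $S\cup\Sigma$, and lifts $P_v$ of $\kappa$ over $k_v$ for $v\in\Sigma$. We must find a lift over $k$ which is unramified outside $S\cup\Sigma$ and isomorphic to $P_v$ for $v\in\Sigma$.

For $v\notin S\cup\Sigma$, choose an unramified lift $P_v$. In the critical case, $\kappa$ is trivial at $v_1$, and we take for $P_{v_1}$ a lift whose underlying torsor is trivial. In the other cases, let $v_0$ be any place of $S$.

\smallskip
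\emph{Step 1: an auxiliary group.} With the notation of Lemma \ref{lem model}, put
$$\bB=\bigl((\bH/Z)\rtimes A\bigr)\big/\{(t^{-1},t):t\in T\}.$$
This is an extension of $O$ by $\bH/Z$, and it contains $A$. An element $b=(h,a)$ acts on $\bH$ in two ways:
$$b(g)=h\,a(g)\,h^{-1},\qquad b*y=h\,a(y)\,F(h)^{-1}.$$
The second formula defines an action because $F$ commutes with $A$ and fixes $\bH^F$ pointwise. By Lemma \ref{lem model}(2), it identifies $\bB/A$ with the variety $\bH$. The two actions satisfy
$$b*(gy)=b(g)\,(b*y).$$
Consequently, for any $\bB$-torsor $\cT$, \emph{the variety $\cT/A$ is a torsor under the twisted group ${}_{\cT}\bH$}, which is semisimple and simply connected.

We call \emph{$\bB$-lift} of $\kappa$ a $\bB$-torsor $\cT$ with an isomorphism $\cT/(\bH/Z)\cong\kappa$. Every lift of $\kappa$ induces a $\bB$-lift. The lifts which induce $\cT$ are the fibres of $\cT\to\cT/A$ above rational points.

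\smallskip
\emph{Step 2: a $\bB$-lift exists.} Let $C=Z(\bH)/Z$. The first action identifies $\bB/C$ with $\Aut(\bH)\times_{\Out(\bH)}O$. Since $\bH$ is quasi-split, the map $\bB/C\to O$ has a homomorphic section. So $\kappa$ lifts to a $\bB/C$-torsor $\cT_1$.

Denote twists by $\cT_1$ with a subscript $1$. The obstruction to lifting $\cT_1$ to $\bB$ lies in $H^2(k,C_1)$. If we modify $\cT_1$ by a class in $H^1(k,\bH_1^{\ad})$, the obstruction is translated by the image of that class under
$$H^1(k,\bH_1^{\ad})\to H^2(k,Z(\bH_1))\to H^2(k,C_1).$$
The first map is onto by (F2). The second is onto because $H^3(k,Z_1)=0$, as $k$ has cohomological dimension $2$. We can therefore make the obstruction vanish, and we obtain a $\bB$-lift $\cT_0$ of $\kappa$.

\smallskip
\emph{Step 3: adjusting its localizations.} Let $G_0$ and $Z_0$ be the twists of $\bH/Z$ and $Z$ by $\cT_0$. Over any extension $k'$ of $k$, the $\bB$-lifts of $\kappa$ are classified by $H^1(k',G_0)$.

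For $v\neq v_0$, let $c_v\in H^1(k_v,G_0)$ be the class of the $\bB$-lift induced by $P_v$ if $P_v$ has been chosen, and the trivial class otherwise. For almost all $v$, the class $c_v$ comes from $H^1(\cO_v,G_0)$, so it is trivial by Lang's theorem and Hensel's lemma.

The Poitou--Tate sequence \cite[I.4.10]{Mi}
$$H^2(k,Z_0)\to\bigoplus_vH^2(k_v,Z_0)\to H^0(k,\widehat{Z_0})^D$$
is exact. By local duality, the summand at $v_0$ maps onto the last term. So there is a class in $H^2(k,Z_0)$ equal to $\delta(c_v)$ at every $v\neq v_0$. By (F2) it is of the form $\delta(c)$ with $c\in H^1(k,G_0)$. By (F1), the class $c$ restricts to $c_v$ for every $v\neq v_0$. Let $\cT$ be the corresponding $\bB$-lift.

\smallskip
\emph{Step 4: the variety $Y=\cT/A$ satisfies strong approximation off $S$.} By Step 1 and (F1), $Y$ is isomorphic to ${}_{\cT}\bH$. We check the hypothesis of (F4).
\begin{itemize}
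\item If $\bG$ is not of type A, it holds at every place by (F3).
\item If $Z=1$, then $\bB=\bH\rtimes\Phi$ and $O=\Phi$. By (F1), $\cT$ is induced from $\kappa$ through $\Phi\subset\bB$. So ${}_{\cT}\bH$ is quasi-split.
\item If $T$ is critical, then $\cT$ is trivial at $v_1$. So ${}_{\cT}\bH$ is quasi-split at $v_1$.
\end{itemize}

\smallskip
\emph{Step 5: conclusion.} For $v\in\Sigma$, let $\Omega_v\subset Y(k_v)$ be the set of points whose fibre in $\cT$ is isomorphic to $P_v$ as a lift. For $v\notin S\cup\Sigma$, let $\Omega_v$ be the set of points whose fibre is unramified. These sets are open because $\cT\to Y$ is finite \'etale, and non-empty by Step 3. For almost all $v$, the set $\Omega_v$ contains the integral points of a fixed model of $Y$.

By Step 4, some $y\in Y(k)$ lies in $\Omega_v$ for all $v\notin S$. The fibre of $\cT$ above $y$ is the required lift.
\end{proof}

\section{Strong approximation}

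Let $H$ be a normal subgroup of a finite group $E$. An \emph{admissible series} for $H$ is a chain
$$1=H_0\subset H_1\subset\dots\subset H_l=H$$
of normal subgroups of $E$ in which each quotient is of one of the following kinds:
\begin{itemize}
\item[(a)] an elementary abelian $p$-group;
\item[(b)] a power of a simple group $T$ of Lie type;
\item[(c)] when $p=2$, a power of $\Sym_n$ with $n\geq3$, subject for $n=6$ to the condition of Proposition \ref{prop Sn}.
\end{itemize}
A quotient of kind (b) is \emph{critical} if $T$ is critical.

\begin{exs}
If all composition factors of $H$ are of order $p$ or of Lie type, then any chief series of $E$ passing through $H$ gives an admissible series.

If $p=2$ and $E=H$ is a Weyl group, there is an admissible series without critical quotients. It suffices to check this for irreducible root systems. In the classical types and in types $G_2$ and $F_4$, the group $H$ is an extension of a symmetric group, or of $\Sym_3^2$, by a $2$-group. In types $E_6$, $E_7$ and $E_8$, the only composition factors other than $\Z/2$ are $\PSU_4(\F_2)$, $\mathrm{Sp}_6(\F_2)$ and $\Omega_8^+(\F_2)$. None of these is critical.
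\end{exs}

\begin{theo}\label{theo EP}
Consider an embedding problem $(E\to Q,\varphi)$ whose kernel $H$ has an admissible series with $r\geq0$ critical quotients. Suppose that $S$ contains distinct places $v_0,\dots,v_r$ with $\varphi(\Gamma_{v_i})=1$ for $1\leq i\leq r$. Then $(\mathrm P_S)$ holds.

Moreover, the solution $\psi$ can be chosen so that $\psi(\Gamma_{k\overline{\F}_p})$ contains $H$.
\end{theo}

\begin{proof}
We argue by induction on the length $l$ of the series, the case $l=0$ being trivial. Put $M=H_1$, and let $\Sigma$ and $(\psi_v)_{v\in\Sigma}$ be given. We first solve the problem $(E/M\to Q,\varphi)$ with the local conditions $\psi_v\bmod M$.

If $M$ is not critical, we apply the induction hypothesis with $S$ and $\Sigma$. If $M$ is critical, we apply it with $S\smallsetminus\{v_r\}$ and $\Sigma\cup\{v_r\}$, prescribing the trivial homomorphism at $v_r$. In both cases we obtain a solution $\overline\psi:\Gamma_k\to E/M$ unramified outside $S\cup\Sigma$. In the critical case, $\overline\psi(\Gamma_{v_r})=1$.

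After conjugation by an element of $H$, each $\psi_v$ lifts $\overline\psi|_{\Gamma_v}$. One of Propositions \ref{prop p}, \ref{prop Sn} and \ref{prop Lie} now applies to the problem $(E\to E/M,\overline\psi)$ and gives $\psi$.

For the last assertion, use Chebotarev's theorem to choose distinct places $w_h\notin S\cup\Sigma$, indexed by $h\in H$, such that $\varphi(\Gamma_{w_h})=1$ and the degree of $w_h$ over the constant field is divisible by $|E|$. Add them to $\Sigma$, and prescribe at $w_h$ the unramified solution sending Frobenius to $h$.

Let $E'=\psi(\Gamma_{k\overline\F_p})$. The group $\psi(\Gamma_k)/E'$ is the Galois group of a constant field extension of degree dividing $|E|$. Each $w_h$ splits in that extension, so $\psi(\Gamma_{w_h})\subset E'$. Thus $E'\cap H$ meets every conjugacy class of $H$, and it equals $H$ by Jordan's lemma.
\end{proof}

Now let $G=\SL_{N,k}$, let $H\subset G$ be a finite \'etale $k$-subgroup, and put $X=G/H$. Let $Q$ be the image of $\Gamma_k$ in $\Aut(H(k^s))$, and put $E=H(k^s)\rtimes Q$. Equivalence classes of solutions of the resulting embedding problem are the elements of $H^1(k,H)$, and the same holds locally. Admissible series are taken with respect to this group $E$.

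\begin{theo}\label{theo AF}
Suppose that $H(k^s)$ has an admissible series with $r$ critical quotients, and that $S$ contains distinct places $v_0,\dots,v_r$ such that $H$ is constant over $k_{v_i}$ for $1\leq i\leq r$. Then $X(k)$ is dense in $X(\A_k^S)$.

In particular, if $r=0$, then $X$ satisfies strong approximation off any place.
\end{theo}

\begin{proof}
For a point $x$ of $X$, write $[x]$ for the class of the fibre of $G\to X$ above $x$. Over any extension $k'$ of $k$, this identifies $G(k')\backslash X(k')$ with $H^1(k',H)$, because $H^1(k',G)=1$.

Let $(x_v)\in X(\A_k^S)$. Consider a basic open neighbourhood
$$\Omega=\prod_{v\in\Sigma}\Omega_v\times\prod_{v\notin S\cup\Sigma}\cX(\cO_v).$$
Here $\Sigma$ is so large that $H$ extends to a finite \'etale subgroup $\mathcal H$ of $\SL_N$ over $\cO_{k,S\cup\Sigma}$, and $\cX=\SL_N/\mathcal H$.

By Theorem \ref{theo EP}, there is $x\in X(k)$ such that $[x]$ is unramified outside $S\cup\Sigma$ and equals $[x_v]$ for $v\in\Sigma$. For $v\notin S\cup\Sigma$, every unramified class is the class of a point of $\cX(\cO_v)$, because $H^1(\cO_v,\SL_N)=1$. So for every $v\notin S$ the orbit $G(k_v)x$ meets the factor of $\Omega$ at $v$. For almost all $v$, the point $x$ itself lies in that factor.

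The set of $g\in G(\A_k^S)$ with $gx\in\Omega$ is therefore open and non-empty. By strong approximation for $\SL_N$, it contains an element of $G(k)$.
\end{proof}

If $H$ has a non-trivial commutative quotient of order prime to $p$, a Brauer--Manin obstruction appears. In the following situation it is the only one.

\begin{cor}\label{cor BM}
Let $H'\subset H$ be a normal $k$-subgroup having an admissible series without critical quotients. Suppose that $M=H/H'$ is commutative of order prime to $p$. Then the image of $X(\A_k)^{\Br'(X)}$ in $X(\A_k^S)$ is contained in the closure of $X(k)$.
\end{cor}

\begin{proof}
Let $(x_v)\in X(\A_k)^{\Br'(X)}$, and let $m_v\in H^1(k_v,M)$ be the image of $[x_v]$. Cup product with the class of the torsor $G/H'\to X$ sends $H^1(k,\widehat M)$ into $\Br'(X)$. So $(m_v)$ is orthogonal to $H^1(k,\widehat M)$. By the Poitou--Tate sequence, it comes from a class $m\in H^1(k,M)$.

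Take $\Sigma$ as in the preceding proof. The class $m$ defines a homomorphism $\Gamma_k\to E/H'(k^s)$, unramified outside $S\cup\Sigma$. The classes $[x_v]$ provide local solutions of the corresponding embedding problem. Theorem \ref{theo EP} gives a class in $H^1(k,H)$ which is unramified outside $S\cup\Sigma$ and equal to $[x_v]$ for $v\in\Sigma$. We conclude as before.
\end{proof}

\section{The integral Hasse principle}

Over number fields, Demarche \cite{D} constructs models of $\SL_N/H$ which have no integral point although their integral Brauer--Manin set is non-empty. For the groups considered here, local solubility alone is enough.

\begin{theo}\label{theo PH}
Under the hypotheses of Theorem \ref{theo AF}, let $\cX$ be any separated $\cO_{k,S}$-scheme of finite type with generic fibre $X$. Then $\cX(\cO_{k,S})$ is dense in $\prod_{v\notin S}\cX(\cO_v)$. In particular, $\cX$ satisfies the integral Hasse principle.
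\end{theo}

\begin{proof}
The product is open in $X(\A_k^S)$, and its intersection with $X(k)$ is $\cX(\cO_{k,S})$.
\end{proof}

In terms of fields, Theorem \ref{theo EP} with $Q=1$ reads as follows.

\begin{cor}\label{cor fields}
Let $H$ be a finite group having an admissible series with $r$ critical quotients, and suppose that $|S|>r$. Let $\Sigma$ be a finite set of places disjoint from $S$, and let $B_v$ be an $H$-Galois $k_v$-algebra for each $v\in\Sigma$. Then there is a Galois extension $L/k$ with group $H$ such that:
\begin{enumerate}
\item $L$ and $k$ have the same field of constants;
\item $L\otimes k_v\cong B_v$ as $H$-Galois algebras for all $v\in\Sigma$;
\item $L/k$ is unramified outside $S\cup\Sigma$.
\end{enumerate}
\end{cor}

For example, prescribe \'etale algebras of degree $n$ at finitely many finite places of $\F_2(t)$. They are the completions of a field of degree $n$ whose Galois closure has group $\Sym_n$ and which is unramified at every other finite place.

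The next corollary extends the classical fact that the maximal pro-$p$ quotient of the fundamental group of an affine curve in characteristic $p$ is free.

\begin{cor}\label{cor free}
Let $\mathcal C$ be the class of finite groups whose composition factors are of order $p$ or non-critical of Lie type. Let $U$ be a smooth connected affine curve over a finite field of characteristic $p$. Then the maximal pro-$\mathcal C$ quotient of the arithmetic fundamental group $\pi_1(U)$ is the free pro-$\mathcal C$ group of countably infinite rank.
\end{cor}

\begin{proof}
Write $U=\Spec\cO_{k,S}$. Let $E\to Q$ be a surjection in $\mathcal C$, and let $\varphi:\pi_1(U)\to Q$ be surjective. By Theorem \ref{theo EP} with $\Sigma=\emptyset$, the map $\varphi$ lifts to a surjection $\pi_1(U)\to E$. By Iwasawa's criterion \cite[Theorem 24.8.1]{FJ}, a countably based pro-$\mathcal C$ group with this lifting property is free of countably infinite rank.
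\end{proof}

\section{An example where one place is not enough}

We first record the obstruction coming from quotients of order prime to $p$. As in \cite{D}, it rests on a finiteness theorem. Here that theorem is the finite generation of the tame fundamental group of a curve over a finite field, which implies that this group has only finitely many homomorphisms to a given finite group.

\begin{prop}\label{prop nec}
If $H$ is constant and $X$ satisfies strong approximation off $S$, then $H$ is generated by its Sylow $p$-subgroups.
\end{prop}

\begin{proof}
Suppose that $H$ has a quotient $\Delta\neq1$ of order prime to $p$. Let $\chi_1,\dots,\chi_s$ be the homomorphisms $\Gamma_k\to\Delta$ unramified outside $S$, and choose distinct places $w_1,\dots,w_s\notin S$. At $w_j$, prescribe an unramified $H$-torsor whose image in $H^1(k_{w_j},\Delta)$ differs from the class of $\chi_j$. At all other places, prescribe the trivial torsor.

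These torsors come from a point of $X(\A_k^S)$. A rational point close to it defines a homomorphism to $\Delta$ which is unramified outside $S$ and differs from every $\chi_j$. This is impossible.
\end{proof}

The converse fails when $S$ is a single place, and the prime-to-$p$ Brauer group does not detect the failure.

\begin{theo}\label{theo ex}
Let $p$ be odd, and let $q\geq5$ be a power of $p$ with $\F_q\subset k$. Let $H$ be the constant group $\PSL_2(\F_q)$. Then $X$ satisfies strong approximation off $S$ if and only if $|S|\geq2$.

More precisely, if $S=\{\infty\}$ is a single place, there is a point of $X(\A_k)^{\Br'(X)}$ whose image in $X(\A_k^S)$ is not in the closure of $X(k)$.
\end{theo}

\begin{proof}
If $|S|\geq2$, Theorem \ref{theo AF} applies with $r=1$. Assume that $S=\{\infty\}$.

For an $H$-torsor $\rho$, let $\beta(\rho)$ be the Brauer class which obstructs lifting $\rho$ to $\SL_2(\F_q)$. We also write $\beta\in\Br(X)$ for the class attached to the torsor $G\to X$.

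We first show that $\Br'(X)$ is generated by $\Br'(k)$ and $\beta$. We have $\Br'(G)=\Br'(k)$, because $H^i(G_{k^s},\mu_n)=0$ for $i=1,2$ and $n$ prime to $p$. Since $\mathrm{Pic}(G)=0$ and $k[G]^*=k^*$, the Hochschild--Serre spectral sequence identifies the kernel of $\Br(X)\to\Br(G)$ with $H^2(H,k^*)$, as in \cite[\S1]{D}. Since $H$ is perfect, this group is $\mathrm{Hom}(H_2(H,\Z),k^*)$. Its prime-to-$p$ part has order $2$ and is generated by the class of $\SL_2(\F_q)$, as claimed.

Next we establish three facts about an $H$-torsor $\rho$ over $k_v$.
\begin{enumerate}
\item If $\rho$ is unramified, then $\beta(\rho)=0$, because $\rho$ lifts.
\item If $\rho$ is wildly ramified, then $\beta(\rho)=0$. Indeed, the image of $\rho$ normalizes a non-trivial $p$-subgroup of $H$, and so it fixes a point of $\mathbf P^1(\F_q)$. The twist of $\mathbf P^1_{k_v}$ by $\rho$ therefore has a rational point, and $\beta(\rho)$ is the class of this conic.
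\item Some tamely ramified $\rho$ has $\beta(\rho)\neq0$. Indeed, $H$ contains a Klein four-group, whose inverse image in $\SL_2(\F_q)$ is quaternion. For the torsor under this subgroup defined by $a,b\in k_v^*$, we have $\beta=(a,b)+(-1,ab)$. Take $b$ to be a uniformizer. If $-1$ is a square in $k_v$, take $a$ to be a non-square unit; otherwise take $a=1$.
\end{enumerate}

Fix a place $u\neq\infty$. Let $\rho_1,\dots,\rho_s$ be the tamely ramified homomorphisms $\Gamma_k\to H$ which are unramified outside $\{u,\infty\}$. Choose distinct places $w_1,\dots,w_s\notin\{u,\infty\}$. Prescribe torsors as in (3) at $u$ and $\infty$, an unramified torsor not isomorphic to that of $\rho_j$ at $w_j$, and the trivial torsor elsewhere.

These torsors come from a point $(x_v)\in X(\A_k)$. By (1), the sum of the local invariants of $\beta$ at this point is $\frac12+\frac12=0$. So $(x_v)$ is orthogonal to $\Br'(X)$.

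Suppose that $x\in X(k)$ is sufficiently close to $(x_v)$ in $X(\A_k^S)$, and let $\rho=[x]$. Then $\rho$ is unramified outside $\{u,\infty\}$. At $u$ it is tamely ramified and $\beta(\rho)\neq0$. By (1) and the reciprocity law, $\beta(\rho)\neq0$ at $\infty$. By (2), $\rho$ is tamely ramified at $\infty$. Hence $\rho$ is the class of some $\rho_j$, which contradicts the condition at $w_j$.
\end{proof}

\begin{rem}
For $H=\SL_2(\F_q)$ one place suffices: the Lang isogeny identifies $\SL_2/H$ with $\SL_2$, and every $H$-torsor over an extension of $\F_q$ is one of its fibres. The failure in Theorem \ref{theo ex} corresponds to Step 4 of the proof of Proposition \ref{prop Lie}. The local conditions force ${}_{\cT}\bH$ to be anisotropic at $\infty$, and this rules out wild ramification there.
\end{rem}

\end{document}
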